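\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title{Monotone paths and unique geodesics for Thompson's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C22; Secondary 46A40, 53C60}
\keywords{Thompson's metric, geodesics, almost Archimedean cones, order intervals}

\begin{abstract}
A short proof is given of the theorem of Lemmens and Roelands that
characterizes the unique geodesics for Thompson's metric on an almost
Archimedean cone. It rests on the observation that a path $\gamma$ from $x$ to
$y$, defined on $[0,d_C(x,y)]$, is a geodesic exactly when $e^t\gamma(t)$
increases and $e^{-t}\gamma(t)$ decreases. This yields both the existence of
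geodesics and a single uniqueness criterion for all pairs of points in a part,
without any use of Hilbert's metric. The spectral criteria for unital
$C^*$-algebras and symmetric cones follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Tho} Thompson used the ordering induced by a cone $C$ to define a
metric $d_C$ on each of its parts, with the aim of proving fixed point
theorems. His metric is now a standard tool in nonlinear Perron--Frobenius
theory, see \cite{LN}. Nussbaum \cite{Nu} showed that it comes from a Finsler
structure. Two points of a part can always be joined by a geodesic, but usually
by many, and one would like to recognize the pairs for which there is only one.

For positive definite matrices this was done by Lim \cite{Lim}. The general
answer is due to Lemmens and Roelands \cite{LR1}. They found that a unique
geodesic is either a piece of a ray (type II) or an arc of a hyperbola (type
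I), and that the former kind is always unique. Their main theorem,
\cite[Theorem 4.3]{LR1}, says that a type I geodesic from $x$ to $y$ fails to be
unique precisely when the boundary of the cone contains two parallel segments
centered at the endpoints of the chord through $x$ and $y$. This result has
since been used in work on JB-algebras and spin factors, see \cite{LRW,LRI}.

The proof in \cite{LR1} starts by identifying two-dimensional Thompson
geometries with $(\mathbb{R}^2,\|\cdot\|_\infty)$. For one implication, a
midpoint is displaced in the direction of the parallel segments, its distances
to $x$ and $y$ are found from similar triangles, and the existence theorem for
geodesics is applied. For the other, the problem is moved to a cross-section of
a three-dimensional cone, where the uniqueness criterion for geodesics of
Hilbert's metric \cite[Theorem 5.6.7]{Pa} is invoked. The closest later work is
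\cite[Theorem 3.2]{LR2}, in which the same authors determine the affine span of
the set of midpoints of two interior points of the cone of an order unit space.
There a convex combination identity takes the place of Hilbert's metric, while
the planar model and the similar triangles remain.

The purpose of this paper is to prove the theorem, for all almost Archimedean
cones, by adding and subtracting inequalities. In Section 3 we describe the
geodesics by two monotonicity conditions. These conditions confine the
difference of two geodesics to the intersection of two order intervals, and
every vector $z$ in a rescaled copy of that intersection gives an explicit
geodesic
\[
t\mapsto e^{-t}u+e^tv+\delta t(r-t)z.
\]
The argument is the same for all pairs of points, and the existence of
geodesics is its special case $z=0$. In Section 4 the criterion is rewritten in
terms of the boundary of the cone, which gives the theorem. Beyond the fact
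that $d_C$ is a metric, the only result quoted on the way is the textbook
relation between the interior and the closure of a convex set. In Section 5 we
recover the spectral criteria \cite[Theorems 5.1 and 6.2]{LR1}. The
applications to embeddings and isometries in \cite{LR1} are not revisited.

Several ingredients have earlier sources. The curve with $z=0$ appears, for type
I geodesics, in \cite[Lemma 3.7]{LR1}; written with hyperbolic sines, it is the
curve behind the proof of metric convexity by Cobza\c{s} and Rus
\cite[Theorem 3.12]{CR}. The idea of moving in the direction $z$ comes from
\cite{LR1}, and our bound on the difference of two geodesics is an
order-theoretic version of the identity for midpoints in \cite{LR2}. The
monotonicity conditions can be viewed as an integrated form of the Finsler
description in \cite{Nu}. What we add is their use to settle both implications
at once, by perturbing a whole path instead of a point.

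\section{Thompson's metric and the ordering}
Throughout, $V$ is a real vector space and $C\subseteq V$ is a {\em cone}: a
convex set, stable under multiplication by nonnegative scalars, with
$C\cap(-C)=\{0\}$. We write $a\leq_C b$ for $b-a\in C$. We assume that $C$ is
{\em almost Archimedean}, meaning that $a=0$ whenever there is a $b\in V$ with
$\pm a\leq_C\epsilon b$ for all $\epsilon>0$. Two elements $x,y\in C$ belong to
the same {\em part} if $x\leq_C\lambda y$ and $y\leq_C\lambda x$ for some
$\lambda>0$. For $x$ and $y$ in a part $P\neq\{0\}$ put
\[
M(x/y)=\inf\{\lambda>0\colon x\leq_C\lambda y\},\qquad
d_C(x,y)=\log\max\{M(x/y),M(y/x)\}.
\]
This defines a metric on $P$, {\em Thompson's metric}, see
\cite[Appendix A.2]{LN}. Different parts are at infinite distance from each
other.

Let $x,y\in P$ and $r=d_C(x,y)$. A {\em geodesic path} from $x$ to $y$ is a map
$\gamma\colon[0,r]\to P$ with $\gamma(0)=x$, $\gamma(r)=y$ and
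$d_C(\gamma(s),\gamma(t))=|s-t|$ for all $s$ and $t$. Its image is a {\em
geodesic segment}. The segment determines the path, because $\gamma(t)$ is its
only point at distance $t$ from $x$.

The infimum defining $M(x/y)$ need not be attained. The usual remedy is to
close up the ordering, compare \cite{PT}. Fix the part $P$, take $w\in P$, and
for $a,b\in V$ write
\[
a\preceq b\quad\mbox{if}\quad a\leq_C b+\epsilon w\mbox{ for all }\epsilon>0.
\]
By the definition of a part, the choice of $w$ is immaterial. Such inequalities
can be added and multiplied by nonnegative scalars, and $\preceq$ is
antisymmetric since $C$ is almost Archimedean. For a closed cone in a normed
space, $\preceq$ is just $\leq_C$. Choosing $w=b$ shows that, for $a,b\in P$
and $\lambda>0$,
\begin{equation}\label{eq:M}
M(a/b)\leq\lambda\iff a\preceq\lambda b.
\end{equation}
Hence, for $a\in P$, $b\in V$ and $s\geq 0$,
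\begin{equation}\label{eq:ball}
b\in P\mbox{ and }d_C(a,b)\leq s\iff e^{-s}a\preceq b\preceq e^sa.
\end{equation}
Here the right-hand side forces $b\in P$, as it gives
$\frac12e^{-s}a\leq_C b\leq_C 2e^sa$.

\section{Geodesics as monotone paths}
In this section and the next, $x$ and $y$ are distinct points of $P$ and
$r=d_C(x,y)$. The words increasing and decreasing are meant in the weak sense
and, for vectors, refer to $\preceq$.

\begin{lemma}\label{lem:mono}
A map $\gamma\colon[0,r]\to V$ with $\gamma(0)=x$ and $\gamma(r)=y$ is a
geodesic path if and only if $e^t\gamma(t)$ is increasing and $e^{-t}\gamma(t)$
is decreasing.
\end{lemma}
\begin{proof}
The two conditions say that
$e^{s-t}\gamma(s)\preceq\gamma(t)\preceq e^{t-s}\gamma(s)$ for $s\leq t$. By
\eqref{eq:ball}, applied first with $a=\gamma(0)$, this means that $\gamma$
takes values in $P$ and $d_C(\gamma(s),\gamma(t))\leq t-s$ for $s\leq t$. None
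of these inequalities can be strict, for then $d_C(x,y)<s+(t-s)+(r-t)=r$.
\end{proof}

Define
\[
u=\frac{e^rx-y}{e^r-e^{-r}}\quad\mbox{and}\quad v=\frac{y-e^{-r}x}{e^r-e^{-r}}.
\]
Then $x=u+v$ and $y=e^{-r}u+e^rv$, and $u,v\succeq 0$ by \eqref{eq:ball}.
Exchanging $x$ and $y$ exchanges $u$ and $v$ up to positive factors.

\begin{proposition}\label{prop:order}
The map $\gamma_0(t)=e^{-t}u+e^tv$ is a geodesic path from $x$ to $y$. There is
a second one if and only if some $z\in V\setminus\{0\}$ satisfies
\begin{equation}\label{eq:z}
-u\preceq z\preceq u\quad\mbox{and}\quad -v\preceq z\preceq v.
\end{equation}
\end{proposition}
\begin{proof}
Let $f(t)=\delta t(r-t)$. As the derivatives of $e^{2t}$ and $e^{-2t}$ are
bounded away from zero on $[0,r]$, we can fix $\delta>0$ so small that on this
interval both functions $e^{2t}\pm e^tf(t)$ increase and both functions
$e^{-2t}\pm e^{-t}f(t)$ decrease. For any $z$ satisfying \eqref{eq:z},
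including $z=0$, the path $\gamma_z(t)=e^{-t}u+e^tv+f(t)z$ runs from $x$ to
$y$, and
\begin{align*}
e^t\gamma_z(t)&=u+\frac{e^{2t}+e^tf(t)}{2}\,(v+z)
                 +\frac{e^{2t}-e^tf(t)}{2}\,(v-z),\\
e^{-t}\gamma_z(t)&=v+\frac{e^{-2t}+e^{-t}f(t)}{2}\,(u+z)
                 +\frac{e^{-2t}-e^{-t}f(t)}{2}\,(u-z).
\end{align*}
Since $v\pm z\succeq0$ and $u\pm z\succeq 0$, the first expression increases
and the second decreases. So $\gamma_z$ is a geodesic path by Lemma
\ref{lem:mono}, and it differs from $\gamma_0$ when $z\neq0$.

Conversely, let $\gamma$ be a geodesic path from $x$ to $y$ with
$z=\gamma(t)-\gamma_0(t)\neq0$ for some $t$. By Lemma \ref{lem:mono},
\[
x\preceq e^t\gamma(t)\preceq e^ry\quad\mbox{and}\quad
e^{-r}y\preceq e^{-t}\gamma(t)\preceq x,
\]
and the same is true of $\gamma_0(t)$. Subtracting, we get
\[
\pm e^tz\preceq e^ry-x=(e^{2r}-1)v\quad\mbox{and}\quad
\pm e^{-t}z\preceq x-e^{-r}y=(1-e^{-2r})u.
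\]
Thus a small positive multiple of $z$ satisfies \eqref{eq:z}.
\end{proof}

Two cases are settled at once. They are \cite[Proposition 4.1 and Corollary
3.4]{LR1}.

\begin{corollary}\label{cor:easy}
If $x$ and $y$ are linearly dependent, then the geodesic segment joining them
is unique. If they are linearly independent and $M(x/y)\neq M(y/x)$, then it is
not.
\end{corollary}
\begin{proof}
In the first case $y=e^{\pm r}x$, so $u=0$ or $v=0$, and \eqref{eq:z} forces
$z=0$. In the second case we may assume that $M(y/x)<e^r$. Then
$u\succeq\eta x\succeq\eta v$ for some $0<\eta\leq1$ by \eqref{eq:M}, and
$z=\eta v\neq 0$ satisfies \eqref{eq:z}.
\end{proof}

\section{The geometric characterization}
It remains to express \eqref{eq:z} in terms of the boundary of the cone. We use
the notation of \cite{LR1}. If $S\subseteq V$ has finite-dimensional span
$V(S)$, then $C(S)$ is the closure of $C\cap V(S)$, and $C(S)^\circ$ and
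$\partial C(S)$ are the interior and boundary of $C(S)$ in $V(S)$.

A convex set in a finite-dimensional space has the same interior as its
closure, and the midpoint of an interior point and a point of the closure is
interior, see \cite[Theorems 6.1 and 6.3]{Rock}. For a finite-dimensional
subspace $W$ of $V$ this gives
\begin{equation}\label{eq:int}
C(W)+C(W)^\circ\subseteq C(W)^\circ\subseteq C.
\end{equation}

\begin{lemma}\label{lem:closure}
Let $W$ be the span of $a_1,\ldots,a_n\in V$, and suppose that
$w=a_1+\cdots+a_n$ lies in $P$. Then $a_i\succeq0$ for all $i$ if and only if
$a_i\in C(W)$ for all $i$. In that case $C(W)=\{a\in W\colon a\succeq0\}$.
\end{lemma}
\begin{proof}
If $a\in W$ and $a\succeq0$, then $a+\epsilon w\in C\cap W$ for all
$\epsilon>0$, so $a\in C(W)$. Now suppose that all $a_i$ lie in $C(W)$. The
linear surjection $(\lambda_i)\mapsto\sum_i\lambda_ia_i$ from $\mathbb{R}^n$ to
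$W$ is open, so $w\in C(W)^\circ$. By \eqref{eq:int}, every $a\in C(W)$
satisfies $a+\epsilon w\in C$ for all $\epsilon>0$, that is, $a\succeq0$.
\end{proof}

The next lemma identifies the objects that occur in the theorem.

\begin{lemma}\label{lem:plane}
If $x$ and $y$ are linearly independent and $M(x/y)=M(y/x)$, then
$C(x,y)=\{\alpha u+\beta v\colon\alpha,\beta\geq0\}$, and $\gamma_0$ is the only
geodesic path from $x$ to $y$ in $(C(x,y)^\circ,d_{C(x,y)})$.
\end{lemma}
\begin{proof}
The vectors $u,v\succeq0$ form a basis of $V(x,y)$ and have sum $x$, so
$C(x,y)=\{a\in V(x,y)\colon a\succeq0\}$ by Lemma \ref{lem:closure}. If this set
contained a vector with negative $v$-coordinate, we would have
$v\preceq\alpha u$ for some $\alpha>0$. Then $x\preceq(1+\alpha)u$, so
$\eta x\preceq e^rx-y$ for small $\eta>0$, contrary to $M(y/x)=e^r$. By symmetry
a negative $u$-coordinate is impossible too, which proves the first claim.

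As the closed cone $C(x,y)$ induces the ordering $\preceq$ on $V(x,y)$, it gives
rise to the same $r$, $u$ and $v$ as $C$. In this plane \eqref{eq:z} forces both
coordinates of $z$ to vanish, so the second claim is Proposition
\ref{prop:order} for the cone $C(x,y)$.
\end{proof}

In the situation of Lemma \ref{lem:plane}, the geodesic segment from $x$ to $y$
in $C(x,y)^\circ$, which is the image of $\gamma_0$, is called the {\em type I
geodesic segment}. The line through $x$ and $y$ misses $0$, so it meets each of
the two boundary rays of $C(x,y)$ at most once. It does meet them, at the points
\[
x'=x+\frac{x-y}{e^r-1}\quad\mbox{and}\quad y'=y+\frac{y-x}{e^r-1},
\]
which are positive multiples of $u$ and $v$, respectively.

\begin{theorem}[Lemmens and Roelands {\cite[Theorem 4.3]{LR1}}]\label{thm:main}
Let $x$ and $y$ be linearly independent points in the same part of an almost
Archimedean cone $C\subseteq V$, with $M(x/y)=M(y/x)$. Denote by $x'$ and $y'$
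the points where the line through $x$ and $y$ meets $\partial C(x,y)$, on the
side of $x$ and of $y$, respectively. The following are equivalent.
\begin{enumerate}
\item[(i)] The type I geodesic segment is the only geodesic segment joining $x$
and $y$ in $(C,d_C)$.
\item[(ii)] There is no pair $z\in V\setminus\{0\}$, $\epsilon>0$ for which
$x'+tz$ and $y'+tz$ both lie in $\partial C(x,y,z)$ whenever $|t|<\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\partial C(x,y,z)$ is invariant under positive scalars, we may replace
$x'$ and $y'$ in (ii) by $u$ and $v$. For any $z\in V$ the four vectors
$u\pm z$, $v\pm z$ span $W=V(x,y,z)$ and have sum $2x\in P$. So, by Lemma
\ref{lem:closure}, condition \eqref{eq:z} holds if and only if
\begin{equation}\label{eq:four}
u\pm z\in C(W)\quad\mbox{and}\quad v\pm z\in C(W).
\end{equation}

If (ii) fails, then \eqref{eq:four} holds after rescaling $z$, and (i) fails by
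Proposition \ref{prop:order}.

If (i) fails, the same proposition gives $z\neq0$ satisfying \eqref{eq:four}. By
convexity, $u+tz$ and $v+tz$ lie in $C(W)$ for $|t|<1$. If $u+tz$ were in
$C(W)^\circ$, then by \eqref{eq:int} so would be $2u=(u+tz)+(u-tz)$, and $C$
would contain $2u-\eta v$ for small $\eta>0$. This contradicts Lemma
\ref{lem:plane}. Hence $u+tz\in\partial C(W)$ and, in the same way,
$v+tz\in\partial C(W)$ for all $|t|<1$. So (ii) fails.
\end{proof}

\section{Unital $C^*$-algebras and symmetric cones}
In examples it is easiest to use Proposition \ref{prop:order} directly. Let $V$
be either the self-adjoint part of a unital $C^*$-algebra, with $C$ its positive
cone, or a Euclidean Jordan algebra, with $C$ its cone of squares. The interiors
of the cones of the second kind are the symmetric cones. Write $\mathbf{1}$ for
the unit and $\sigma(a)$ for the spectrum of $a$.

We need the following standard facts, see \cite{Con,FK}. The cone $C$ is closed,
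so $\preceq$ coincides with $\leq_C$, and its interior $C^\circ$ is a part. The
functional calculus $g\mapsto g(a)$, on continuous real functions on
$\sigma(a)$, is linear, multiplicative and injective, and $g(a)\in C$ exactly
when $g\geq0$. For $x\in C^\circ$, let $T_x$ be the map
$a\mapsto x^{-1/2}ax^{-1/2}$ in the first case and the quadratic representation
of $x^{-1/2}$ in the second. It is a linear bijection of $V$ with $T_x(C)=C$ and
$T_xx=\mathbf{1}$. Finally, in a Euclidean Jordan algebra
$\langle a,b\rangle=\langle a\bullet b,\mathbf{1}\rangle$, and this is
nonnegative for $a,b\in C$.

\begin{theorem}[{\cite[Theorems 5.1 and 6.2]{LR1}}]
In either setting, distinct points $x,y\in C^\circ$ are joined by only one
geodesic segment if and only if $\sigma(T_xy)\subseteq\{1/\beta,\beta\}$ for
some $\beta>1$.
\end{theorem}
\begin{proof}
As $T_x$ preserves $d_C$, we may assume that $x=\mathbf{1}$. By \eqref{eq:ball},
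$e^r$ is the least $\beta\geq 1$ with $\sigma(y)\subseteq[1/\beta,\beta]$, so
the spectral condition means that $\sigma(y)\subseteq\{e^{-r},e^r\}$. We have
$u=g(y)$ and $v=h(y)$, where $g$ and $h$ are affine functions that are
nonnegative on $\sigma(y)$ and vanish only at $e^r$ and $e^{-r}$, respectively.
If $\sigma(y)$ contains any other point, then $z=(\min\{g,h\})(y)$ is nonzero
and satisfies \eqref{eq:z}, so there is a second geodesic.

Otherwise the product of $u$ and $v$ is zero, and we must show that
\eqref{eq:z} implies $z=0$. In the Jordan case this follows from
\[
0\leq\langle u+z,v-z\rangle+\langle u-z,v+z\rangle=-2\langle z,z\rangle.
\]
In a $C^*$-algebra, the positive elements $v(u+z)v$ and $v(u-z)v$ have sum zero,
so both vanish. Thus $(u+z)^{1/2}v=0$, and $zv=(u+z)v=0$. Likewise $zu=0$, and
hence $z=z(u+v)=0$.
\end{proof}

\end{document}
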